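\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ehp}{\textsc{Edge Hamiltonian Path}}
\newcommand{\ehc}{\textsc{Edge Hamiltonian Cycle}}
\newcommand{\opt}{\mathrm{opt}}

\begin{document}

\title{Edge Hamiltonicity Beyond Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lampis, Makino, Mitsou and Uno showed that \ehc\ can be solved in time
$k^{O(k^2)}n^{O(1)}$ if a clique-width expression with $k$ labels is supplied.
We give a deterministic algorithm with running time
$2^{O(s)}n+n^{1+o(1)}+O(m)$, where $s$ is the \emph{sim-width} of the input.
Sim-width is at most clique-width, rank-width and mim-width, and it is bounded
on classes where none of these is. The algorithm needs no decomposition, and it
also solves \ehp\ and the optimization versions of both problems. A linear
exponent is best possible, already for clique-width, unless FPT${}={}$W[1].
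The same technique replaces the known cubic kernel for vertex cover by a kernel
whose number of edges is linear in a smaller parameter, the size of a largest
induced matching.
\end{abstract}

\section{Introduction}

In the \ehp\ problem we must list the edges of a graph, each exactly once, so
that every edge after the first meets its predecessor. In \ehc\ the last edge
must also meet the first. These are the Hamiltonicity problems for line graphs,
and they are NP-complete \cite{B81}.

Their study under structural parameters was begun by Lampis, Makino, Mitsou and
Uno \cite{LMMU}. The main theorem of that paper is that \ehc\ can be solved in
time $k^{O(k^2)}n^{O(1)}$, given a clique-width expression with $k$ labels,
although \textsc{Hamiltonian Cycle} is W[1]-hard for clique-width \cite{FGLS}.
The proof edits the expression until the graph has treewidth $O(k^2)$. The same
paper gives a kernel with $O(k^3)$ edges for vertex cover number $k$ (see also
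\cite{DGM}). Single-exponential algorithms for treewidth were later found by
Misra, Panolan and Saurabh \cite{MPS} and by Philip, Rani and Subashini
\cite{PRS}. Combined with the reduction of \cite{LMMU}, they give time
$2^{O(k^2)}n^{O(1)}$ for clique-width, which is the best bound we are aware of.
This leaves three questions. Is the quadratic exponent necessary? Is the
expression necessary? Does tractability extend past clique-width?

\medskip
\noindent\textbf{Overview of results} We answer all three questions. Our main
result, Theorem~\ref{thm:main}, is a deterministic algorithm that receives only
a graph with $n$ vertices and $m$ edges, and solves both problems in time
\[
2^{O(s)}\,n+n^{1+o(1)}+O(m),
\]
where $s$ is the sim-width of the graph. If not all edges can be listed, it
computes how many can. Sim-width, introduced by Kang, Kwon, Str{\o}mme and
Telle \cite{KKST}, satisfies
\[
\text{sim-width}\le\text{mim-width}\le\text{rank-width}\le\text{clique-width}
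\]
(see \cite{KKST,OS}), so the bound is single-exponential in all four
parameters. For rank-width, going through clique-width gives only a
double-exponential bound. For mim-width and sim-width we know of no earlier XP
algorithm. Few NP-hard problems are known to be tractable for sim-width
\cite{BMPY}. For example, chordal graphs have sim-width at most $1$ and
unbounded mim-width \cite{KKST}, and \textsc{Hamiltonian Cycle} is NP-complete
on them \cite{Mu}. It also matters that no decomposition is required, because
computing sim-width is NP-hard even when it is bounded by a constant
\cite{BBD}.

Two further results accompany the algorithm. Theorem~\ref{thm:kernel} gives a
kernel with $O(\mu)$ edges, where $\mu$ is the size of a largest induced
matching, and hence at most the vertex cover number. Theorem~\ref{thm:lower}
shows that a sublinear exponent, for any of the four widths, would imply
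FPT${}={}$W[1].

The strategy of removing dense parts until the treewidth is small comes from
\cite{LMMU}. We remove them differently, by \emph{contracting} subgraphs that
have two edge-disjoint spanning trees. This is an instance of Catlin's
reduction method \cite{C88}, which builds on an argument of Jaeger \cite{J79}.
Contraction may increase clique-width, but it does not increase sim-width
\cite{KKST}. It also leaves a graph that is sparse with an absolute constant.
In such a graph every matching contains a proportionally large induced
matching, a fact that has been used to prove lower bounds on mim-width and
sim-width \cite{V12,Me,KKST,BMPY}. Our observation is that these ingredients
fit together: the contracted graph has the same answer as the input, and its
treewidth is at most $30s$.

\section{Preliminaries}

The input $G$ is a simple graph with $n$ vertices and $m\ge1$ edges. Running
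times refer to a RAM with logarithmic word size. Our algorithms create
multigraphs, which may have loops and parallel edges. An edge is \emph{proper}
if it is not a loop. Degrees, neighbors, matchings and widths ignore loops.
We write $\|X\|$ for the number of proper edges with both ends in $X$. A
multigraph is \emph{$d$-sparse} if $\|X\|\le d(|X|-1)$ for every nonempty
vertex set $X$.

To \emph{contract} a set $X$ that induces a connected subgraph of $H$, we
identify its vertices. We keep all edges, so those inside $X$ become loops. The
result is denoted $H/X$. A \emph{contraction of $G$} is obtained by a sequence
of such steps. We regard its vertices as the parts of a partition of $V(G)$
into connected sets.

A matching is \emph{induced} if no edge joins the ends of two different
matching edges. A \emph{branch decomposition} of a multigraph is a tree of
maximum degree at most $3$ whose leaves are the vertices of the multigraph.
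Each tree edge splits the leaves into a cut $(A,B)$. The \emph{sim-width} is
the least $s$ for which there is a branch decomposition such that, for each of
its cuts, every induced matching of the whole graph that consists of $A$--$B$
edges has size at most $s$. Dropping the word ``induced'' defines the
\emph{maximum matching width}. Both are $0$ for a single vertex. We need two
known theorems.

\begin{theorem}[\cite{V12,JST}]\label{thm:mm}
The treewidth of a graph is at most three times its maximum matching width.
\end{theorem}

\begin{theorem}[\cite{T61,NW61,NW64}]\label{thm:nw}
Every $4$-edge-connected graph has two edge-disjoint spanning trees. The edges
of a loopless $2$-sparse multigraph can be partitioned into two forests.
\end{theorem}

As in \cite{MPS}, an \emph{edge-linked path} is a sequence of distinct edges in
which consecutive edges meet. It is an \emph{edge-linked cycle} if the last
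edge also meets the first. Its length is its number of edges, so our two
problems ask whether length $m$ can be attained.

It is easier to work with subgraphs than with sequences. For $\tau\in\{0,2\}$,
a \emph{$\tau$-trail} of a multigraph $H$ is a nonempty connected loopless
subgraph with at most $\tau$ \emph{odd} vertices, that is, vertices of odd
degree in the subgraph. A single vertex qualifies. A trail \emph{dominates} an
edge, possibly a loop, if it contains an end of that edge. Let $\opt_\tau(H)$
be the largest number of edges dominated by a $\tau$-trail. The following form
of the theorem of Harary and Nash-Williams \cite{HN} is proved in the appendix.

\begin{lemma}\label{lem:hn}
A longest edge-linked path of $G$ has length $\opt_2(G)$, and a longest
edge-linked cycle has length $\opt_0(G)$.
\end{lemma}

\section{Vertex Cover and Induced Matchings}

This section gives the linear kernel. We fix $\tau\in\{0,2\}$ and begin with
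two lemmas on which the main algorithm also rests. The first is the reduction
of Jaeger and Catlin \cite{J79,C88}. Inside a set with two disjoint spanning
trees, one tree provides connectivity and the other repairs parities.

\begin{lemma}\label{lem:contract}
If $H[X]$ has two edge-disjoint spanning trees, then
$\opt_\tau(H)=\opt_\tau(H/X)$.
\end{lemma}

\begin{proof}
Let $x$ be the new vertex. Take a $\tau$-trail of $H$, identify its vertices in
$X$ to $x$, and discard its edges inside $X$. The result is connected, and $x$
is odd only if some vertex of $X$ was odd. It is therefore a $\tau$-trail of
$H/X$, and every dominated edge remains dominated.

Conversely, let $D'$ be a $\tau$-trail of $H/X$. If it avoids $x$, it is a
$\tau$-trail of $H$ that dominates the same edges. Otherwise, let $T_1,T_2$ be
the two trees. Let $D$ be the subgraph of $H$ with vertex set
$(V(D')\setminus\{x\})\cup X$ and edge set $E(D')\cup E(T_1)$. It is connected
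and dominates the same edges as $D'$. The number of its odd vertices in $X$ has
the parity of the degree of $x$ in $D'$. Pair these vertices, leaving one over
if necessary, and let $J$ be the symmetric difference of the paths of $T_2$
that join the pairs. No edge of $J$ is in $D$. Adding $J$ makes the paired
vertices even and changes no other parity. The result has as many odd vertices
as $D'$. \qed
\end{proof}

The second lemma says that a matching in a sparse contraction gives an induced
matching of comparable size in the original graph.

\begin{lemma}\label{lem:matching}
Let $d$ be a positive integer, $H$ a $d$-sparse contraction of $G$, and $M$ a
matching of $H$. There is a set $M'\subseteq M$ with $|M'|\ge|M|/(4d-2)$ and
the following property: any choice of one edge of $G[P\cup Q]$ for each
$PQ\in M'$ is an induced matching of $G$.
\end{lemma}

\begin{proof}
Say that two edges of $M$ conflict if an edge of $H$ joins their ends. The ends
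of any $q\ge1$ edges of $M$ span fewer than $2dq$ proper edges, of which $q$
belong to $M$. So there are fewer than $(2d-1)q$ conflicts among these $q$
edges, and one of them takes part in at most $4d-3$. Hence the conflict graph
is $(4d-3)$-degenerate and has a proper coloring with $4d-2$ colors. Let $M'$
be a largest color class. The sets $P\cup Q$ with $PQ\in M'$ are disjoint. No
edge of $G$ joins two of them, because contraction keeps all edges. \qed
\end{proof}

Lemma~\ref{lem:contract} can be applied until the multigraph is sparse. The
routine details are in the appendix.

\begin{lemma}\label{lem:two}
Given a multigraph, we can compute in polynomial time a $2$-sparse contraction
of it that has the same value of $\opt_\tau$ and no parallel proper edges.
\end{lemma}

After this step, only vertices of degree at most $2$ can be too numerous. Call
a $\tau$-trail a \emph{solution} if it dominates all edges, and call an
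operation \emph{safe} if it does not change whether a solution exists. A vertex
is \emph{marked} if it has a loop. Every solution contains all marked vertices.

\begin{lemma}\label{lem:local}
The following hold in every multigraph.
\begin{enumerate}
\item If three marked vertices have degree $1$, there is no solution.
\item If $b$ has three distinct neighbors of degree at most $2$, it is safe to
add a loop at $b$.
\item Let $v$ be an unmarked vertex whose neighbors are all marked. If $v$ has
degree $1$, it is safe to delete it. If $v$ has degree $2$ and distinct
neighbors $a,b$, it is safe to replace it by a new edge $ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a solution would contain the three vertices and, being connected, would
have degree exactly $1$ at each. This is too many odd vertices. In (2), the
same would hold for the three neighbors in a solution that avoids $b$. So every
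solution contains $b$.

In (3), a solution contains the neighbors of $v$. If it contains $v$, it thus
has degree $1$ or $2$ there. In the first case we delete $v$, which preserves
connectivity and does not increase the number of odd vertices. In the second we
replace $v$ by the new edge. Conversely, a solution of the new multigraph
contains the neighbors of $v$, so it dominates the edges at $v$. If it uses the
new edge, we route that edge through $v$. \qed
\end{proof}

It remains to deal with marked vertices of degree $2$. Given a nonempty vertex
set $S$, a \emph{link} is a marked vertex outside $S$ that has degree $2$ and
two distinct neighbors, both in $S$. A solution must pass through almost every
link. This lets us remove a cycle of links if enough other links connect the
same vertices.

\begin{lemma}\label{lem:links}
If $H$ has at least $4|S|$ links, we can find in polynomial time a nonempty set
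of links that is safe to delete.
\end{lemma}

\begin{proof}
View the links as the edges of a multigraph on $S$. Remove from it three
maximal forests $F_1,F_2,F_3$, one after another. At least $|S|$ edges remain,
so they contain a cycle $C$, possibly of length $2$. By maximality, for each
$i$ the vertices of $C$ lie in a single tree $T_i$ of $F_i$. Let $Z$ be the
cycle of $H$ that corresponds to $C$, and obtain $H'$ by deleting the links of
$C$.

Let $D$ be a solution of $H$ or of $H'$. It contains all links of that
multigraph, of which there are at least three. So each link has degree $1$ or
$2$ in $D$, and at most two have degree $1$. For some $i$, therefore, all links
of $T_i$ have degree $2$ in $D$. Thus $D$ contains $V(C)$ and connects these
vertices without using a link of $C$.

If $D$ solves $H'$, it follows that $D\cup Z$ solves $H$. If $D$ solves $H$,
first add to it the missing edges of $Z$. Each has an end at its own link of
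degree $1$, so this does not increase the number of odd vertices. Then delete
the links of $C$. This removes the edges of the cycle $Z$, so it changes no
parity. What remains is connected through $T_i$ and dominates all edges of
$H'$. \qed
\end{proof}

A count, given in the appendix, shows that these rules leave few vertices.

\begin{theorem}\label{thm:kernel}
\ehp\ and \ehc\ have kernels with $O(\mu)$ vertices and edges, where $\mu$ is
the size of a largest induced matching of the input graph. In particular, they
have kernels with $O(k)$ edges, where $k$ is the vertex cover number.
\end{theorem}

\section{Pathwidth}

Before giving the main algorithm, we show that its exponent cannot be made
sublinear, even for pathwidth. Bounds of this kind have usually been derived
from the Exponential Time Hypothesis, whose refutation was recently announced
\cite{OAI}. Following Molter \cite{Mo}, we assume only FPT${}\ne{}$W[1].

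We reduce from satisfiability. A variable is an even cycle in which a solution
must choose one of the two perfect matchings. A falsified clause closes a cycle
that is cut off from the rest of the solution, as in the textbook reduction to
\textsc{Hamiltonian Path} \cite{P94}.

\begin{lemma}\label{lem:sat}
Given a CNF formula with $p$ variables, we can construct in polynomial time a
graph, with a path decomposition of width at most $14p$, that is a yes-instance
of \ehc\ if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Let the variables be $x_1,\dots,x_p$ and the clauses $K_0,\dots,K_{r-1}$. We
may assume that $r\ge1$ and that no clause is empty or repeats a variable. For
each $x_i$, create a cycle $v^i_0,\dots,v^i_{4r-1}$, with subscripts taken
modulo $4r$. The edges $v^i_{2h}v^i_{2h+1}$ form its \emph{true} matching, and
the other edges form its \emph{false} matching.

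If $x_i$ occurs positively in $K_j$, \emph{select} the edge
$v^i_{4j+1}v^i_{4j+2}$. If it occurs negatively, select
$v^i_{4j+2}v^i_{4j+3}$. A selected edge belongs to the matching given by an
assignment exactly when its literal is false. No selected edge contains a
vertex $v^i_{4j}$. Hence the selected edges are disjoint, and no cycle edge
joins two of them.

A \emph{wire} is a path of three edges with two new inner vertices. For each
clause, with selected edges $a_1b_1,\dots,a_\ell b_\ell$, add a wire from $b_h$
to $a_{h+1}$ for every $h$, where $a_{\ell+1}=a_1$. These edges and wires form
the \emph{ring} of the clause. Add a vertex $z$, and a wire from $z$ to every
vertex of a variable cycle that is not on a selected edge. Each $v^i_h$ now has
exactly one wire.

By Lemma~\ref{lem:hn}, we must decide whether a $0$-trail $D$ dominates all
edges. Suppose that one does. It is not a single vertex, so all its degrees are
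positive and even. It dominates the middle edge of each wire, and so contains
the whole wire. Therefore it contains $z$ and has degree exactly $2$ at every
other vertex. It thus meets each variable cycle in a perfect matching, which
defines an assignment. The ring of a falsified clause would be a component of
$D$ that avoids $z$. So the assignment is satisfying.

Conversely, take the matchings of a satisfying assignment and all wires. This
subgraph is spanning. All vertices other than $z$ have degree $2$, so the
degree of $z$ is even too. Each ring loses at least one selected edge and falls
into paths. An end of such a path is matched to its other neighbor on its
variable cycle, and that neighbor is wired to $z$. So the subgraph is
connected.

For $j=0,\dots,r-1$, let bag $j$ contain $z$ and, for all $i$, the vertices
$v^i_0,v^i_{4j},\dots,v^i_{4j+4}$ and the inner vertices of the wires at
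$v^i_{4j},\dots,v^i_{4j+3}$. This is a path decomposition with bags of size at
most $1+6p+8p$. \qed
\end{proof}

The passage from subexponential satisfiability to FPT${}={}$W[1] is a standard
argument, which goes back to \cite{ADF}.

\begin{theorem}\label{thm:lower}
Let $g\colon\mathbb N\to\{1,2,\dots\}$ be computable, non-decreasing and
unbounded. Let $k$ be any one of pathwidth, clique-width, rank-width, mim-width
and sim-width, or the number of labels of a supplied clique-width expression.
Unless $\mathrm{FPT}=\mathrm{W}[1]$, \ehc\ cannot be solved in time
$2^{k/g(k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
We use such an algorithm to decide whether a graph $F$ has a clique of size
$q$, where $2\le q\le|V(F)|$. Pad $F$ with isolated vertices until its order is
a power of two, say $2^b$. Take $q$ blocks of $b$ variables, each block naming
a vertex. For each pair of blocks and each ordered pair of equal or
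non-adjacent vertices, write a clause forbidding that choice. The formula has
polynomial size and is satisfiable exactly when the clique exists.

Lemma~\ref{lem:sat} gives a path decomposition of width at most $14qb$. It
yields a clique-width expression with $14qb+2$ labels, one for each vertex of
the current bag and one for all forgotten vertices. Thus $k\le16qb$ for every
choice of parameter. If $g(b)<q$, then $b$ is bounded by a computable function
of $q$, and we use brute force. Otherwise either $k\le b$ or $g(k)\ge q$. In
both cases $2^{k/g(k)}\le2^{16b}$, so the algorithm takes polynomial time.
Hence \textsc{Clique} is FPT. \qed
\end{proof}

\section{Clique-width and Sim-width}

We now turn to the main algorithm. It computes a sparse contraction of the
input and then runs a dynamic program on a tree decomposition of that
contraction. Sim-width appears only in the analysis.

Single-exponential algorithms for treewidth are known \cite{MPS,PRS}. We need a
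version that counts loops and takes linear time. We derive it in the appendix
with the rank-based method of \cite{BCKN}.

\begin{theorem}\label{thm:tw}
Let $H$ be a multigraph with $N$ vertices, $O(N)$ proper edges and treewidth
$w$, whose loops are given by a count at each vertex. For $\tau\in\{0,2\}$, we
can compute $\opt_\tau(H)$ deterministically in time $2^{O(w)}N$.
\end{theorem}

Lemma~\ref{lem:two} already finds a sparse contraction in polynomial time. To
be faster, we contract only $4$-edge-connected subgraphs, counting a single
vertex as such a subgraph. Saranurak and Yuan show how to find them.

\begin{theorem}[\cite{SY}]\label{thm:sy}
The partition of $V(G)$ into the maximal sets that induce $4$-edge-connected
subgraphs can be computed deterministically in time $O(m+n^{1+o(1)})$.
\end{theorem}

\begin{lemma}\label{lem:three}
In time $O(m+n^{1+o(1)})$ we can compute a $3$-sparse contraction $H$ of $G$
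with $\opt_\tau(H)=\opt_\tau(G)$ for $\tau\in\{0,2\}$.
\end{lemma}

\begin{proof}
Compute the partition of Theorem~\ref{thm:sy} and contract all its parts, which
takes linear additional time. Theorem~\ref{thm:nw} and
Lemma~\ref{lem:contract}, applied to one part at a time, show that $\opt_\tau$
is preserved.

We prove that $\|Y\|\le3(|Y|-1)$ for nonempty $Y\subseteq V(H)$ by induction on
$|Y|$. This is clear for $|Y|=1$. If $|Y|\ge2$, then by maximality the union of
the parts in $Y$ induces a subgraph of $G$ with a cut of at most three edges.
This cut splits no part, since splitting a part costs at least four edges. So
it divides $Y$ into nonempty sets $Y_1,Y_2$, and
$\|Y\|\le3(|Y_1|-1)+3(|Y_2|-1)+3=3(|Y|-1)$. \qed
\end{proof}

It remains to bound the treewidth of $H$. A contracted part may be spread over
a whole branch decomposition of $G$. As in \cite{KKST}, we simply place it at
one of its vertices. This works because the parts are connected.

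\begin{lemma}\label{lem:width}
If $G$ has sim-width $s$, every $3$-sparse contraction $H$ of $G$ has treewidth
at most $30s$.
\end{lemma}

\begin{proof}
We may assume that $H$ has at least two vertices. Let $T$ be a branch
decomposition of $G$ that attains sim-width $s$. Choose a representative vertex
in each part, and let $T'$ be the smallest subtree of $T$ containing all
representatives. Its leaves are exactly the representatives, so $T'$ is a
branch decomposition of $H$.

Fix an edge of $T'$. As an edge of $T$, it defines a cut $(A,B)$ of $G$. In the
corresponding cut of $H$, each part lies on the side of its representative. Let
$M$ be a matching of $H$ across this cut. Take $M'\subseteq M$ from
Lemma~\ref{lem:matching}, so that $|M|\le10|M'|$.

For each $PQ\in M'$, the graph $G[P\cup Q]$ is connected and contains one
representative in $A$ and one in $B$. It therefore contains an $A$--$B$ edge.
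By Lemma~\ref{lem:matching}, one such edge for each member of $M'$ gives an
induced matching of $G$. Hence $|M'|\le s$ and $|M|\le10s$. So $H$ has maximum
matching width at most $10s$, and Theorem~\ref{thm:mm} completes the proof.
\qed
\end{proof}

Putting the pieces together gives our main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given only a graph $G$ with $n$
vertices and $m$ edges, computes the lengths of a longest edge-linked path and
a longest edge-linked cycle in time
\[
2^{O(s)}\,n+n^{1+o(1)}+O(m),
\]
where $s$ is the sim-width of $G$. In particular, it decides \ehp\ and \ehc.
The bound also holds if $s$ is the mim-width, rank-width or clique-width of
$G$.
\end{theorem}

\begin{proof}
Compute $H$ by Lemma~\ref{lem:three} and count the loops at each vertex. It has
$N\le n$ vertices and fewer than $3N$ proper edges. By Lemma~\ref{lem:width},
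its treewidth is at most $30s$. Theorem~\ref{thm:tw} computes
$\opt_\tau(H)=\opt_\tau(G)$ in time $2^{O(s)}n$, and by Lemma~\ref{lem:hn}
these are the required lengths. The other three widths are at least the
sim-width. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} K.~Abrahamson, R.~Downey, M.~Fellows. Fixed-parameter
tractability and completeness IV. \emph{Ann. Pure Appl. Logic} 73, 1995.

\bibitem{BBD} B.~Bergougnoux, \'E.~Bonnet, J.~Duron. Mim-width is
paraNP-complete. ICALP 2025.

\bibitem{B81} A.~Bertossi. The edge Hamiltonian path problem is NP-complete.
\emph{Inf. Process. Lett.} 13, 1981.

\bibitem{BCKN} H.~Bodlaender, M.~Cygan, S.~Kratsch, J.~Nederlof. Deterministic
single exponential time algorithms for connectivity problems parameterized by
treewidth. \emph{Inf. Comput.} 243, 2015.

\bibitem{BMPY} N.~Brettell, A.~Munaro, D.~Paulusma, S.~Yang. Comparing width
parameters on graph classes. \emph{Eur. J. Comb.} 127, 2025.

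\bibitem{C88} P.~Catlin. A reduction method to find spanning Eulerian
subgraphs. \emph{J. Graph Theory} 12, 1988.

\bibitem{DGM} P.~Dey, P.~Goyal, N.~Misra. UNO gets easier for a single player.
FUN 2014.

\bibitem{FGLS} F.~Fomin, P.~Golovach, D.~Lokshtanov, S.~Saurabh. Intractability
of clique-width parameterizations. \emph{SIAM J. Comput.} 39, 2010.

\bibitem{HN} F.~Harary, C.~Nash-Williams. On Eulerian and Hamiltonian graphs
and line graphs. \emph{Canad. Math. Bull.} 8, 1965.

\bibitem{J79} F.~Jaeger. A note on sub-Eulerian graphs. \emph{J. Graph Theory}
3, 1979.

\bibitem{JST} J.~Jeong, S.~S{\ae}ther, J.~A.~Telle. Maximum matching width: new
characterizations and a fast algorithm for dominating set. IPEC 2015.

\bibitem{KKST} D.~Y.~Kang, O.~Kwon, T.~Str{\o}mme, J.~A.~Telle. A width
parameter useful for chordal and co-comparability graphs. \emph{Theor. Comput.
Sci.} 704, 2017.

\bibitem{K21} T.~Korhonen. A single-exponential time 2-approximation algorithm
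for treewidth. FOCS 2021.

\bibitem{LMMU} M.~Lampis, K.~Makino, V.~Mitsou, Y.~Uno. Parameterized edge
Hamiltonicity. arXiv:1403.2041, 2014.

\bibitem{Me} S.~Mengel. Lower bounds on the mim-width of some graph classes.
\emph{Discrete Appl. Math.} 248, 2018.

\bibitem{MPS} N.~Misra, F.~Panolan, S.~Saurabh. On the parameterized complexity
of edge-linked paths. CSR 2019.

\bibitem{Mo} H.~Molter. Running-time lower bounds under FPT${}\ne{}$W[1].
arXiv:2611.26080, 2026.

\bibitem{Mu} H.~M\"uller. Hamiltonian circuits in chordal bipartite graphs.
\emph{Discrete Math.} 156, 1996.

\bibitem{NW61} C.~Nash-Williams. Edge-disjoint spanning trees of finite graphs.
\emph{J. London Math. Soc.} 36, 1961.

\bibitem{NW64} C.~Nash-Williams. Decomposition of finite graphs into forests.
\emph{J. London Math. Soc.} 39, 1964.

\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint,
October 2026.

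\bibitem{OS} S.~Oum, P.~Seymour. Approximating clique-width and branch-width.
\emph{J. Comb. Theory B} 96, 2006.

\bibitem{P94} C.~Papadimitriou. \emph{Computational Complexity}.
Addison-Wesley, 1994.

\bibitem{PRS} G.~Philip, Rani M.~R., Subashini R. On computing the Hamiltonian
index of graphs. arXiv:1912.01990, 2019.

\bibitem{SY} T.~Saranurak, W.~Yuan. Maximal $k$-edge-connected subgraphs in
almost-linear time for small $k$. arXiv:2307.00147, 2023.

\bibitem{S03} A.~Schrijver. \emph{Combinatorial Optimization}. Springer, 2003.

\bibitem{T61} W.~Tutte. On the problem of decomposing a graph into $n$
connected factors. \emph{J. London Math. Soc.} 36, 1961.

\bibitem{V12} M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis,
University of Bergen, 2012.

\end{thebibliography}

\newpage
\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:hn}}

\begin{proof}
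A $\tau$-trail has an Euler walk $v_0,e_1,v_1,\dots,e_r,v_r$ with $r\ge0$,
which is closed if $\tau=0$. Assign every other dominated edge to one index $i$
such that $v_i$ is an end of it. Replace each $v_i$ in the walk by the list of
edges assigned to $i$. This gives an edge-linked path containing all dominated
edges. Its first edge contains $v_0$ and its last contains $v_r$, so it is an
edge-linked cycle if $\tau=0$.

Conversely, let $e_1,\dots,e_r$ be an edge-linked path. Choose
$x_i\in e_i\cap e_{i+1}$ for $1\le i<r$, and choose $x_0\in e_1$ and
$x_r\in e_r$. For an edge-linked cycle, take $x_0=x_r$. For each $i$, either
$x_{i-1}=x_i$ or $e_i$ joins these two vertices. The edges of the second kind
form a walk from $x_0$ to $x_r$, possibly of length zero, that repeats no edge
and visits every $x_i$. This is a $2$-trail, and a $0$-trail if $x_0=x_r$. It
dominates $e_1,\dots,e_r$. \qed
\end{proof}

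\subsection{Proof of Lemma \ref{lem:two}}

\begin{proof}
Call $X$ \emph{dense} if $|X|\ge2$ and $\|X\|\ge2(|X|-1)$. Let $X$ be an
inclusion-minimal dense set, and take exactly $2(|X|-1)$ of its proper edges.
By minimality they form a $2$-sparse multigraph, so by Theorem~\ref{thm:nw}
they split into two forests. Each forest must have $|X|-1$ edges and is thus a
spanning tree. So Lemma~\ref{lem:contract} applies to $X$.

The function $2|X|-\|X\|$ is submodular. For a set $W$ and distinct $u,v\in W$,
we can therefore minimize it over $\{u,v\}\subseteq X\subseteq W$ in polynomial
time \cite{S03}. Trying all pairs tests whether $W$ contains a dense set. If
the whole vertex set does, we discard vertices one at a time for as long as
this remains true. We end with a minimal dense set, contract it, and repeat.
Each round reduces the number of vertices. A multigraph with no dense set is
$2$-sparse and has no parallel proper edges. \qed
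\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}

\begin{proof}
By Lemma~\ref{lem:hn}, we must preserve the existence of a solution. Delete the
isolated vertices of $G$, and answer no if the rest is disconnected. Compute
$H$ by Lemma~\ref{lem:two}, and answer yes if it has a single vertex. Otherwise
all its degrees are positive.

Let $S$ be the set of ends of a maximal matching of $H$, and put $k=|S|$ and
$I=V(H)\setminus S$. Lemma~\ref{lem:matching} with $d=2$ gives $k\le12\mu$. All
neighbors of vertices of $I$ lie in $S$. If $t$ vertices of $I$ have degree at
least $3$, then sparsity gives $3t\le2(k+t)$, so $t\le2k$.

Answer no if Lemma~\ref{lem:local}(1) applies. Otherwise apply
Lemma~\ref{lem:local}(2) to every eligible vertex of $S$, and then
Lemma~\ref{lem:local}(3) to every eligible vertex of $I$. Finally, apply
Lemma~\ref{lem:links} until fewer than $4k$ links remain. These steps do not
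change the edges at a surviving vertex of $I$. Each such vertex is of one of
four kinds.
\begin{itemize}
\item It has degree at least $3$. There are at most $2k$ of these.
\item It has degree at most $2$ and an unmarked neighbor. An unmarked vertex of
$S$ has at most two such neighbors, so there are at most $2k$ of these.
\item It is marked and has degree $1$. There are at most two of these.
\item It is a link. There are fewer than $4k$ of these.
\end{itemize}
Together with $S$, at most $N=9k+2$ vertices remain. Apply Lemma~\ref{lem:two}
once more. This leaves at most $2N$ proper edges, no two of them parallel.

To obtain a simple graph, replace the loops at each marked vertex $v$ by one
edge $vv'$ to a new vertex. A solution of the multigraph remains a solution.
Conversely, a solution of the simple graph can avoid $v$ only if it is the
single vertex $v'$, and then $v$ alone is also a solution. So we may assume
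that it contains every formerly marked vertex. Deleting the new vertices from
it keeps it connected and does not increase the number of odd vertices, which
gives a solution of the multigraph. The output has at most $2N$ vertices and
$3N$ edges, and $N=O(\mu)$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:tw}}

For partitions $\pi,\rho$ of a set $U$, let $\pi\sqcup\rho$ be their finest
common coarsening. We use the following result, stated here for maximization.

\begin{theorem}[\cite{BCKN}]\label{thm:rank}
Let $\mathcal A$ be a family of partitions of a nonempty set $U$, with integer
weights. In time $|\mathcal A|^{O(1)}2^{O(|U|)}$ one can compute
deterministically a subfamily $\mathcal A'$ of size at most $2^{|U|-1}$ with
the following property. Whenever $\pi\in\mathcal A$ and a partition $\rho$
satisfy $\pi\sqcup\rho=\{U\}$, some $\pi'\in\mathcal A'$ of at least the same
weight satisfies $\pi'\sqcup\rho=\{U\}$.
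\end{theorem}

\begin{proof}[of Theorem \ref{thm:tw}]
Given $k$, Korhonen's algorithm \cite{K21} takes time $2^{O(k)}N$ and either
finds a tree decomposition of width at most $2k+1$ or reports that the
treewidth exceeds $k$. Trying $k=0,1,\dots$ gives width at most $2w+1$. We
convert the decomposition to the usual nice form, in time linear in $N$ and
polynomial in $w$ (see \cite{BCKN}). The root and leaf bags are empty. Each
internal node introduces a vertex, forgets a vertex, introduces an edge within
its bag, or joins two children with the same bag. Every proper edge is
introduced exactly once. Let $B_t$ be the bag of node $t$, and let $H_t$
consist of the vertices and edges introduced at or below $t$.

Let $c(v)$ be the number of edges at $v$, with each loop counted once. A trail
$D$ dominates exactly
\begin{equation}\label{eq:value}
\sum_{v\in V(D)}c(v)-\|V(D)\|
\end{equation}
edges, where $\|\cdot\|$ is evaluated in $H$.

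\smallskip\noindent\emph{The tables.}
A \emph{partial trail} at $t$ is a subgraph $D$ of $H_t$, possibly empty, in
which every component meets $B_t$ and at most $\tau$ vertices outside $B_t$ are
odd. Its \emph{signature} is $(U,O,j)$. Here $U=V(D)\cap B_t$, the set $O$
consists of the odd vertices in $U$, and $j$ counts the other odd vertices. Its
components induce a partition $\pi(D)$ of $U$. Its \emph{weight} is
\[
\sum_{v\in V(D)\setminus B_t}c(v)-
\bigl|\{e\in E(H_t): \text{both ends of $e$ are in } V(D)\}\bigr|.
\]

We process the nodes bottom-up and store some partial trails at each. The
\emph{candidates} at $t$ are the partial trails $D$ such that $D\cap H_{t'}$ is
stored at $t'$ for every child $t'$. The empty graph, which is the only partial
trail with $U=\emptyset$, is always stored. For each signature with
$U\ne\emptyset$, we apply Theorem~\ref{thm:rank} to the weighted partitions of
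the candidates, and store one candidate for each survivor.

Each node stores $2^{O(w)}$ partial trails, represented only by signature,
partition and weight. At a join node, a candidate is the union of two stored
partial trails with the same $U$. At any other internal node, it is a stored
partial trail, possibly extended by the introduced vertex or edge. In each case
we can test validity and compute the new representation from the old ones in
time polynomial in $w$. The total time is therefore $2^{O(w)}N$.

\smallskip\noindent\emph{The output.}
Suppose that the parent of $t$ forgets $v$, and that $D$ is stored at $t$ with
$U=\{v\}$ and $j+|O|\le\tau$. Then $D$ is a $\tau$-trail. Its vertices occur
only in bags at or below $t$, so all proper edges at these vertices lie in
$H_t$. By \eqref{eq:value}, the number of edges it dominates is its weight plus
$c(v)$. We output the largest such number, which is at most $\opt_\tau(H)$.

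\smallskip\noindent\emph{Optimality.}
We show by induction on the processing order that some optimal $\tau$-trail $D$
has the following property: $D\cap H_t$ is stored at every processed node $t$
whose bag meets $D$.

Let $t$ be the next node, and assume that $U=V(D)\cap B_t$ is nonempty. Since
$D$ is connected, $D_t=D\cap H_t$ is a partial trail. Consider a child $t'$. If
$B_{t'}$ meets $D$, then $D\cap H_{t'}$ is stored by induction. Otherwise $D$
avoids the separator $B_{t'}$ and has a vertex outside $H_{t'}$, so
$D\cap H_{t'}$ is empty and is again stored. Thus $D_t$ is a candidate.

Obtain $R$ from $D$ by deleting the edges of $H_t$ and the vertices of
$V(H_t)\setminus B_t$. Every component of $R$ meets $U$, and the partition
$\rho$ that $R$ induces on $U$ satisfies $\pi(D_t)\sqcup\rho=\{U\}$. By
Theorem~\ref{thm:rank}, some stored $D'$ has the same signature as $D_t$, at
least the same weight, and $\pi(D')\sqcup\rho=\{U\}$. So $D^*=D'\cup R$ is
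connected and has as many odd vertices as $D$. The difference between
\eqref{eq:value} and the weight at $t$ depends only on $V(R)$. Hence $D^*$ is
also optimal.

By the definition of candidates, the restrictions of $D^*$ at $t$ and at its
descendants are stored. For any other processed node $t''$, the graphs
$H_{t''}$ and $H_t$ share no edge and share only vertices of $B_t$. So
$D^*\cap H_{t''}=D\cap H_{t''}$, and replacing $D$ by $D^*$ completes the
induction.

Finally, the nodes whose bags meet $D$ form a subtree. Let $t$ be its highest
node, which is not the root. The parent of $t$ forgets the only vertex of $D$
in $B_t$, and $D\subseteq H_t$. So $D$ is among the trails considered for the
output. \qed
\end{proof}

\end{document}
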